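# Isotonized kernel estimators of a monotone Cox hazard without strict monotonicity: a sharp limit theorem and uniformly valid intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopuhaä and Musta proved that two isotonized kernel estimators of a nondecreasing baseline hazard $\lambda$ are asymptotically normal when $\lambda'$ is bounded away from zero. We remove this hypothesis and allow the model to change with the sample size. At a point $x$, with bandwidth $b$, the normal limit holds if and only if $\sqrt{nb}\,\{\lambda(x+b)-\lambda(x-b)\}\to\infty$. We also find the rates and limit laws when this condition fails. For twice differentiable hazards, isotonization asymptotically reduces the absolute error in stochastic order, and the undersmoothed Wald interval is uniformly valid even where normality fails. These last results rest on a log-concavity theorem for convex minorants of integrated stationary Gaussian processes.

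## 1. Previous results and what is new

Lopuhaä and Musta [10] study the maximum smoothed likelihood estimator (MSLE) and the isotonized smoothed Breslow estimator (ISBE). Their Theorems 3.5 and 4.3 give asymptotic normality at rate $n^{m/(2m+1)}$ for a fixed hazard $\lambda\in C^m$ with $\inf\lambda'>0$. The proof shows that the underlying kernel estimator is already monotone with probability tending to one. Related work on the reverse order of smoothing and isotonization [11] and on global errors [7, 12] also concerns strictly monotone functions.

The closest results outside the Cox model are these.

- Van der Vaart and van der Laan [15] and Anevski and Hössjer [2] found the transition of isotonized kernel estimators at $b\asymp n^{-1/3}$ when the derivative is nonzero. The abstract scheme of [2] also allows power drifts. It requires a convex deterministic part, and higher-order kernels do not preserve convexity.
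- Westling, van der Laan and Carone [18] proved that isotonic correction is asymptotically negligible when slopes are bounded away from zero. They explicitly leave flat regions open.
- For *unsmoothed* estimators, limit laws at flat points are known [4, 5, 17, 19], including triangular arrays in regression [13]. Dette, Kroll and Volgushev [6] treat flat targets for a different operation, monotone rearrangement.
- Kelly [9] proved that isotonic regression of *independent* normal variables stochastically reduces the absolute error of each coordinate.
- Chernoff's density is log-concave [3], and indeed strongly log-concave [20]. These results concern Brownian noise.

To our knowledge, the following results are new.

1. **A necessary and sufficient condition** for the theorems of [10], valid along sequences of models and for all bandwidths up to the optimal order (Theorem 1).
2. **The behaviour when normality fails.** At the threshold the limit is non-normal. Below it, the estimators converge faster than the kernel rate, up to $\sqrt n$. These faster limits are of the types known for unsmoothed estimators. What is new is that the smoothed estimators attain them, even with signed kernels.
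3. **Strong log-concavity of the transitional law** with linear drift, for smooth stationary Gaussian noise (Theorem 2). This gives a version of Kelly's inequality for dependent noise.
4. **Uniform validity of the confidence interval of [10]**, unchanged, over classes that contain constant and nearly constant hazards (Theorem 3 and Proposition 4).

## 2. Setting and results

We observe $n$ independent copies of $(T,\Delta,Z)$: follow-up time, event indicator and covariate vector. Given $Z$, the survival time has hazard $\lambda(t)e^{\beta'Z}$ and is independent of the censoring time. **The law $P$ of an observation may depend on $n$.** Positive constants $c,C$ do not depend on $n$ and may change from line to line.

For an estimator $\hat\beta$, put
$$\Phi(t)=\mathbb E\,e^{\beta'Z}1_{\{T\ge t\}},\qquad \hat\Phi(t)=\frac1n\sum_i e^{\hat\beta'Z_i}1_{\{T_i\ge t\}},\qquad N(t)=\frac1n\sum_i\Delta_i1_{\{T_i\le t\}}.$$
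The Breslow estimator of $\Lambda=\int_0^\cdot\lambda$ is $\hat\Lambda=\int_0^\cdot dN/\hat\Phi$. Both $\lambda$ and $\hat\Lambda$ vanish on $(-\infty,0)$.

Fix an integer $m\ge1$, an interval $I=[\tau_0,\tau_1]$, a point $x$, and $\delta\in(0,\tau_0)$ with $[x-\delta,x+\delta]\subset I$. Let $I^+=[\tau_0-\delta,\tau_1+\delta]$. We assume:

**(C1)** $\lambda$ is nondecreasing, $\lambda(x)\ge c$, $\Phi(\tau_1+\delta)\ge c$, and $\mathbb E\,e^{2\beta'Z+c|Z|}\le C$.

**(C2)** As $n$ varies, $\lambda$ is bounded in $C^m(I^+)$, and $\lambda^{(m)}$ and $\Phi$ are equicontinuous on $I^+$. For the MSLE, $\Phi$ satisfies the same smoothness condition as $\lambda$.

**(C3)** $\hat\beta-\beta=O_P(n^{-1/2})$.

**(C4)** The kernel $k$ is supported on $[-1,1]$ and has a Lipschitz derivative on $\mathbb R$. Also $\int k=1$ and $\int y^jk(y)\,dy=0$ for $1\le j<m$. The bandwidth $b=b_n>0$ satisfies $nb^{2m+1}=O(1)$.

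These conditions hold in the setting of [10]. In particular, their moment condition gives ours because $e^{c|z|}\le\sum_s e^{cs'z}$, summing over sign vectors $s$. Section 7 gives a uniform sufficient condition for (C3).

**The estimators.** Let $(\hat\omega,\omega)=(1,1)$ for the ISBE and $(\hat\omega,\omega)=(\hat\Phi,\Phi)$ for the MSLE. With $k_b=b^{-1}k(\cdot/b)$, set
$$X=k_b*\int_0^\cdot\hat\omega(s)\,ds,\qquad Y=k_b*\int_0^\cdot\hat\omega\,d\hat\Lambda .$$
The isotonized estimator $\hat\lambda$ is the slope at $X(x)$ of the greatest convex minorant (GCM) of $\{(X(t),Y(t)):t\in I\}$. It is well defined with probability tending to one. The kernel estimator is $\tilde\lambda=Y'(x)/X'(x)$. In [10] the GCM is taken over an interval starting at $0$; Proposition 4 transfers our results to that version.

**Notation.** Put $\theta=\lambda(x)$, $\sigma^2=\theta/\Phi(x)$, $\nu^2=\int k^2$ and $f=(\lambda-\theta)\omega$. The bias found in [10] and the normalized error are
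$$B_n=\frac{(-b)^m}{m!}\frac{f^{(m)}(x)}{\omega(x)}\int y^mk(y)\,dy,\qquad \mathcal E_n=\frac{\sqrt{nb}}{\sigma}(\hat\lambda-\theta-B_n).$$
Define
$$g_{n,d}(t)=\frac{\sqrt{nd}}{\sigma}\{\lambda(x+dt)-\theta\},\qquad \kappa_n(d)=g_{n,d}(1)-g_{n,d}(-1),$$
and let $r_n=\max\{d\le\delta:\kappa_n(d)\le1\}$. Let $p_n$ be the Taylor polynomial of degree $m$ of $g_{n,b}$ at $0$.

Let $W$ be two-sided Brownian motion, $\Xi=k*W-(k*W)(0)$, and $\xi=\Xi'$. Then $\xi$ is a stationary Gaussian process with $C^1$ paths and variance $\nu^2$. For nondecreasing $g:\mathbb R\to[-\infty,\infty]$, write $S(g,\zeta)$ for the derivative at $0$ of the GCM of $t\mapsto\int_0^tg+\zeta(t)$.

**Theorem 1.** *Under (C1)–(C4), for both estimators,*
$$\mathcal E_n\xrightarrow{d}\mathcal N(0,\nu^2)\quad\Longleftrightarrow\quad\sqrt{nb}\,\{\lambda(x+b)-\lambda(x-b)\}\to\infty .$$
*More precisely:*

**(a)** *If $\kappa_n(b)\to\infty$, then $\sqrt{nb}(\hat\lambda-\tilde\lambda)\to0$ in probability and $\mathcal E_n\xrightarrow{d}\mathcal N(0,\nu^2)$.*

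**(b)** *If $\kappa_n(b)\to\kappa\in(0,\infty)$, then $(p_n)$ is bounded and its limit points are strictly increasing polynomials. If $p_n\to p$, then $\mathcal E_n\xrightarrow{d}S(p,\Xi)$. This limit is neither degenerate nor normal.*

**(c)** *If $\kappa_n(b)\to0$, then $r_n/b\to\infty$, $\hat\lambda-\theta=O_P((nr_n)^{-1/2})$, and $\mathcal E_n\to0$ in probability. If also $r_n\to0$ and $g_{n,r_n}\to g$ pointwise in $[-\infty,\infty]$, then*
$$\sqrt{nr_n}\,(\hat\lambda-\theta)/\sigma\xrightarrow{d}S(g,W),$$
*and this limit is nondegenerate.*

**(d)** *Let $P$ be fixed and $\lambda$ constant near $x$, and put $I_0=\{t\in I:\lambda(t)=\theta\}$. Suppose $\sqrt n(\hat\Lambda-\Lambda)$ converges weakly on $I^+$ to a process $\mathbb G$ that is the sum of $W(\int_0^\cdot\lambda/\Phi)$ and a process with Lipschitz paths. Then $\sqrt n(\hat\lambda-\theta)$ converges in law to the slope at $0$ of the GCM of*
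$$\Big\{\Big(\int_x^t\omega(s)\,ds,\ \int_x^t\omega\,d\mathbb G\Big):t\in I_0\Big\}.$$

By Helly's theorem, the convergence of $g_{n,r_n}$ in (c) always holds along subsequences. For fixed $P$, we have $r_n\to0$ unless $\lambda$ is constant near $x$. The hypothesis on $\hat\Lambda$ in (d) is the classical limit theorem for the Breslow estimator with the partial likelihood estimator $\hat\beta$ [1, Theorem 3.4].

**The setting of [10].** Take $P$ fixed and $b\sim c_0n^{-1/(2m+1)}$. Taylor expansion of $\kappa_n(b)$ gives three cases.

- If $\lambda^{(j)}(x)\neq0$ for some $1\le j<m$, the normal limit of [10] holds, even when $\lambda'(x)=0$.
- If the first nonzero derivative has order $m$, then $\mathcal E_n\xrightarrow{d}S(At^m,\Xi)$, where $A=c_0^{m+1/2}\lambda^{(m)}(x)/(m!\,\sigma)$.
- Otherwise $n^{m/(2m+1)}(\hat\lambda-\theta)\to0$ in probability. For example, if $\lambda(x+t)-\theta\sim A\,\mathrm{sgn}(t)|t|^q$ with $A>0$ and $q>m$, then
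$$n^{q/(2q+1)}(\hat\lambda-\theta)\xrightarrow{d}(2A\sigma^{2q})^{1/(2q+1)}\,S\big(\tfrac12\mathrm{sgn}(t)|t|^q,\,W\big).$$

For $m=2$, normality therefore holds exactly when $\lambda'(x)>0$. The statement of Theorem 3.5 in the arXiv version of [10] omits the positivity hypothesis used in its proof, and it is false without some such hypothesis.

Let $\varphi$ be the standard normal density and $z_\pi$ its upper $\pi$-quantile. Put $z^*_\alpha=\varphi(z_{\alpha/2})/(\alpha/2)$, so that $z^*_{0.05}\approx2.34$.

**Theorem 2.** *Let $\xi$ be any centered stationary Gaussian process with $C^1$ paths and variance $1$. Suppose $\Xi(t)=\int_0^t\xi$ is almost surely $o(|t|)$ as $|t|\to\infty$.*

**(i)** *For $a>0$, the variable $S=S(at,\Xi)$ has density $\varphi\psi_a$, where $\psi_a$ is even and log-concave. Consequently*
$$\mathbb P(|S|\le z)\ge\mathbb P(|\xi(0)|\le z)\qquad\text{for all }z>0,$$
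*with strict inequality unless $S$ is standard normal.*

**(ii)** *For every continuous, nonconstant, nondecreasing $g:\mathbb R\to\mathbb R$ with $g(0)=0$, we have $\mathbb P(|S(g,\Xi)|\ge z^*_\alpha)\le\alpha$.*

**Theorem 3.** *Let $\mathcal P$ be a class of laws in which every sequence satisfies (C1)–(C3). Assume (C4) and $nb\to\infty$.*

**(i)** *Suppose that $m=2$, or that $m=3$ and $nb^7\to0$. Then for every $t>0$,*
$$\liminf_n\inf_{P\in\mathcal P}\Big[\mathbb P\big(\sqrt{nb}\,|\hat\lambda-\theta|\le t\big)-\mathbb P\big(\sqrt{nb}\,|\tilde\lambda-\theta|\le t\big)\Big]\ge0.$$
*Along any sequence of laws with $\kappa_n(b)$ bounded, the difference has a strictly positive lower limit.*

**(ii)** *Suppose $nb^{2m+1}\to0$, and let $\hat s^2=\nu^2\max(\hat\lambda,0)/(nb\,\hat\Phi(x))$. Then*
$$\liminf_n\inf_{P\in\mathcal P}\mathbb P\big(|\hat\lambda-\theta|\le z\hat s\big)\ge1-\alpha$$
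*holds with $z=z_{\alpha/2}$ if $m\le3$, and with $z=z^*_\alpha$ for every $m$.*

We do not know whether $z_{\alpha/2}$ suffices uniformly when $m\ge4$.

Finally, let $\hat\lambda^\circ$ be the slope computed over $[0,\hat\tau]$, as in [10]. For the ISBE, $\hat\tau=\tau_1$. For the MSLE, $\hat\tau$ is any random endpoint such that, with probability tending to one, $\tau_1\le\hat\tau\le C$ and $X$ is strictly increasing on $[0,\hat\tau]$.

**Proposition 4.** *Assume (C1)–(C4).*

**(i)** *If $k\ge0$, then $\hat\lambda^\circ-\hat\lambda=O_P(n^{-1/2})$. Hence Theorem 1(a)–(c) and Theorem 3 hold for $\hat\lambda^\circ$.*

**(ii)** *If $P$ is fixed and $\lambda(\tau_0)<\theta<\lambda(\tau_1)$, then $\mathbb P(\hat\lambda^\circ=\hat\lambda)\to1$, also for signed kernels.*

The interval proposed in [10] has $m=2$, $k\ge0$ and $b\asymp n^{-1/4}$, so it is uniformly valid with the usual normal quantile.

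## 3. Convex minorants

We use Groeneboom's switch relation [8] in the following form. Let $S$ be the slope at $X(t_0)$ of the GCM of a diagram $(X,Y)$. Then
$$S>z\quad\Longrightarrow\quad\inf_{u<t_0}(Y-zX)(u)<\inf_{v\ge t_0}(Y-zX)(v),\tag{1}$$
and the mirror statement holds when $S<z$. Indeed, the GCM of $(X,Y-zX)$ has the same infimum as $Y-zX$ and has positive slope at $X(t_0)$.

Suppose a function $V$ is finite and continuous near $0$ and its GCM has a kink at $0$. Then the GCM touches $V$ at $0$, since otherwise it is affine near $0$. Hence $V(t)-V(0)\ge\max(s_1t,s_2t)$ for some $s_1<s_2$. This is impossible if $V$ is differentiable at $0$, or if $\liminf_{t\downarrow0}\{V(t)-V(0)\}/t=-\infty$. The latter holds almost surely for Brownian motion, run on a clock with continuous positive derivative, plus a Lipschitz function. So all the slopes in our theorems are two-sided derivatives.

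**Lemma 5.** *Let $J_n$ be compact intervals with $0$ in their interiors. Assume the following.*

- *Each $g_n$ is nondecreasing, finite on $J_n$, and equal to $-\infty$ and $+\infty$ to the left and right of $J_n$, with $g_n(0)=0$.*
- *$g_n\to g$ pointwise, where $g$ is finite near $0$ and $g(-\infty)<g(+\infty)$.*
- *$c\le w_n\le C$, and $w_n\to1$ locally uniformly.*
- *$\zeta$ is continuous, and $\zeta(t)=o(|t|)$ as $|t|\to\infty$.*

*Put $G_n(t)=\int_0^tg_nw_n\ge0$ and $V(t)=\int_0^tg+\zeta(t)$. Let $X_n,Y_n\in C^1(J_n)$ satisfy $X_n'>0$ and*
$$\Big|X_n(t)-\int_0^tw_n\Big|+|Y_n(t)-G_n(t)-\zeta(t)|\le o(1)\{1+|t|+G_n(t)\}\tag{2}$$
*uniformly on $J_n$. If the GCM $H$ of $V$ is differentiable at $0$, then the slope $S_n$ at $X_n(0)$ of the GCM of $(X_n,Y_n)$ tends to $H'(0)$.*

*Proof.* For $z\in(g(-\infty),g(+\infty))$, the function $V(t)-zt$ is bounded below, so $H>-\infty$. Put $s=H'(0)$. Then $V(t)\ge H(0)+st$, and letting $t\to-\infty$ gives $g(-\infty)\le s$.

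Fix $z>s$. There is $v>0$ with $V(v)-zv<H(0)$. Otherwise $H(0)+zt$ would be a minorant of $V$, forcing $s=z$. Decreasing $v$ slightly, we may assume $g(v)<\infty$. Bounded convergence and (2) then give
$$(Y_n-zX_n)(v)\to V(v)-zv<H(0).$$

Now let $u_n\in J_n$ with $u_n\le0$ and $u_n\to u\in[-\infty,0]$. By (2), for some $\varepsilon_n\to0$,
$$(Y_n-zX_n)(u_n)\ge\int_{u_n}^0\{z-(1-\varepsilon_n)g_n\}w_n+\zeta(u_n)-\varepsilon_n(1+|u_n|).$$
If $u$ is finite, Fatou's lemma bounds the lower limit below by $V(u)-zu\ge H(0)$.

If $u=-\infty$, choose $K$ with $g(-K)<z$. For large $n$, the integrand exceeds a positive constant to the left of $-K$ and is bounded below on $[-K,0]$. The right side therefore tends to $+\infty$.

Hence $\liminf_n\inf_{u\le0}(Y_n-zX_n)(u)\ge H(0)$. By (1), $S_n\le z$ eventually. The case $z<s$ is symmetric. ∎

## 4. Local expansion

Put
$$U(t)=\int_x^t\hat\omega\,(d\hat\Lambda-\theta\,ds),\qquad D(t)=\int_x^tf .$$
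The function $D$ is nonnegative, nonincreasing to the left of $x$, and nondecreasing to the right.

### Noise

Let $\Phi_n$ be $\hat\Phi$ with $\beta$ in place of $\hat\beta$. For a VC class with envelope $F$, the expected supremum of the centered empirical mean is at most $Cn^{-1/2}\|F\|_{L^2}$ [16, Theorem 2.14.1]. Also, when $|\hat\beta-\beta|\le c/4$, with $c$ as in (C1),
$$\|\hat\Phi-\Phi_n\|_\infty\le|\hat\beta-\beta|\;\frac1n\sum_i|Z_i|e^{\beta'Z_i+c|Z_i|/4},$$
and the average has bounded mean. Therefore
$$\|\Phi_n-\Phi\|_\infty+\|\hat\Phi-\Phi\|_\infty+\Big\|N-\int_0^\cdot\lambda\Phi\Big\|_\infty=O_P(n^{-1/2}).\tag{3}$$

The process $M=N-\int_0^\cdot\lambda\Phi_n$ is a martingale with jumps $1/n$ and predictable variation $n^{-1}\int_0^\cdot\lambda\Phi_n$. Substitution gives
$$(U-D)(t)=\int_x^t\frac{\omega}{\Phi}\,dM+\int_x^t\Big(\frac{\hat\omega}{\hat\Phi}-\frac\omega\Phi\Big)dN+\int_x^t\Big\{\frac{\lambda\omega}{\Phi}(\Phi_n-\Phi)-\theta(\hat\omega-\omega)\Big\}ds.\tag{4}$$
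By (3), the last two integrals are $O_P(n^{-1/2})|t-x|+O_P(n^{-1})$, uniformly on $[0,\tau_1+\delta]$.

Choose a scale $d=d_n\in[b,\delta]$ with $nd\to\infty$. Let $a_n=\sqrt{n/d}/(\sigma\omega(x))$. For $x+dt\in I^+$, put
$$W_n(t)=a_n(U-D)(x+dt),\qquad M_n(t)=a_n\int_x^{x+dt}\frac\omega\Phi\,dM .$$
By (4), uniformly in $t$,
$$|W_n(t)-M_n(t)|\le O_P\big(\sqrt d+(nd)^{-1/2}\big)(1+|t|).$$
Doob's inequality gives $\mathbb E\sup_{|t|\le K}M_n(t)^2\le CK$. Summing over dyadic $K$ shows that $\sup_t|M_n(t)|/(1+|t|)^{3/4}=O_P(1)$. In particular,
$$\sup_t|W_n(t)|/(1+|t|)=O_P(1).\tag{5}$$

Suppose now that $d\to0$. On $[-K,K]$, the martingale $M_n(t)-M_n(-K)$ has jumps $O((nd)^{-1/2})$, and its predictable variation tends to $t+K$ in probability. Rebolledo's martingale central limit theorem [1, Appendix I] gives $M_n\to W$ weakly on compacts.

We may pass to subsequences throughout. By the Prokhorov and Skorokhod theorems, we may then assume that, almost surely, $M_n\to W$ locally uniformly, its weighted supremum stays bounded, and the $o_P(1)$ quantities above tend to zero. The samples can be placed on the same space by drawing them conditionally on these statistics. Thus, when $d\to0$, we may argue pathwise with
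$$\sup_t|W_n(t)-W(t)|/(1+|t|)\to0 .\tag{6}$$

### The rescaled diagram

On $J_n=(I-x)/d$, define
$$X_n(t)=\frac{X(x+dt)-X(x)}{d\,\omega(x)},\qquad Y_n(t)=a_n\{(k_b*U)(x+dt)-(k_b*U)(x)\}.$$
Since $k_b*U$ and $Y-\theta X$ differ by a constant, the GCM slope of this diagram at $0$ is
$$S_n=\sqrt{nd}\,(\hat\lambda-\theta)/\sigma .$$

Put $g_n=g_{n,d}$ and $w_n(t)=\omega(x+dt)/\omega(x)$ on $J_n$. Then $G_n(t)=\int_0^tg_nw_n=a_nD(x+dt)$. By (3) and (C2), $\sup_{J_n}|X_n'-w_n|=o_P(1)$. Moreover,
$$Y_n=G_n+Q_n+\zeta_n,$$
where
$$Q_n(t)=a_n\{(k_b*D-D)(x+dt)-(k_b*D-D)(x)\},\qquad \zeta_n=k_{b/d}*W_n-(k_{b/d}*W_n)(0).$$

Under (6), $\sup_{J_n}|\zeta_n-\zeta|/(1+|t|)\to0$, with $\zeta=\Xi$ if $d=b$ and $\zeta=W$ if $b/d\to0$. If $d=b$, we also have $\zeta_n'=k'*W_n\to\xi$ locally uniformly.

### Bias

Let $\mu_n=\sqrt{nb}\,B_n/\sigma$. This is bounded by (C4), and Leibniz's rule gives
$$|\mu_n|\le C\sum_{j=1}^mb^{m-j}|p_n^{(j)}(0)|.\tag{7}$$

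Part (ii) of the next lemma is a one-sided Landau–Kolmogorov estimate. It replaces the convexity that signed kernels destroy.

**Lemma 6.** **(i)** *If $d=b$, then $Q_n'$ is uniformly bounded on $J_n$, and $Q_n'-\mu_n\to0$ locally uniformly.*

**(ii)** *For $1\le L\le\delta/b$ and $t\in I$,*
$$|(k_b*D-D)(t)|\le CL^{-m}\{D(t)+D(x-Lb)+D(x+Lb)\}+CLb^{m+1}.$$

*Proof.* (i) We have $Q_n'(t)=\sqrt{nb}\,(k_b*f-f)(x+bt)/(\sigma\omega(x))$. Taylor's formula gives, uniformly on $I$,
$$k_b*f-f=\frac{(-b)^m}{m!}f^{(m)}\int y^mk(y)\,dy+o(b^m).$$
The claim follows because $f^{(m)}$ is bounded and equicontinuous.

(ii) Let $h=Lb$ and suppose $t\ge x$. On $[t-h,t]$ we have $0\le D\le D(t)+D(x-h)$. On this interval, the Taylor polynomial of degree $m$ of $D$ at $t$ is within $Ch^{m+1}$ of $D$. Rescaling to a unit interval and using the equivalence of norms on polynomials of degree at most $m$ gives
$$h^m|D^{(m)}(t)|\le C\{D(t)+D(x-h)+h^{m+1}\}.$$
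Combine this with $|(k_b*D-D)(t)|\le Cb^m|D^{(m)}(t)|+Cb^{m+1}$. For $t<x$, use $[t,t+h]$ instead. ∎

Whenever $nb\to\infty$ and $\mu_n\to\mu$, taking $d=b$ now gives
$$\sqrt{nb}\,(\tilde\lambda-\theta)/\sigma=Y_n'(0)/X_n'(0)\to\mu+\xi(0).\tag{8}$$

## 5. Proof of Theorem 1

By (C2) and (C4), $g_{n,b}-p_n\to0$ locally uniformly. Write $\|\cdot\|$ for the supremum norm on $[-1,1]$. Since $g_{n,b}$ is nondecreasing and vanishes at $0$,
$$\kappa_n(b)/2-o(1)\le\|p_n\|\le\kappa_n(b)+o(1).\tag{9}$$
Also $\kappa_n(d)\le C\sqrt{nd^3}$. Hence $nr_n\to\infty$ always, and $nb\to\infty$ in cases (a) and (b). In those two cases we take $d=b$ and pass to a subsequence with $\mu_n\to\mu$.

**Part (a).** By (9), $\|p_n\|\to\infty$. Each limit point of $p_n/\|p_n\|$ is a nonzero, nondecreasing polynomial vanishing at $0$, and so is strictly increasing. Thus $|g_n(t)|\to\infty$ for every $t\ne0$.

Fix $z>\mu+\xi(0)$ and put $R_n=Q_n+\zeta_n-zX_n$. Then $R_n(0)=0$ and $|R_n(t)|=O(1+|t|)$ uniformly. Also $R_n'\to\mu+\xi-z$ locally uniformly, so there is $\eta>0$ with $R_n'<0$ on $[-\eta,\eta]$ for large $n$.

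It follows that $Y_n-zX_n=G_n+R_n\ge0$ on $[-\eta,0]$. The same holds for $u\le-\eta$ and large $n$, because there $G_n(u)\ge c\,|g_n(-\eta/2)|\,|u|$. At $0$, the function $Y_n-zX_n$ vanishes and has negative derivative. By (1), $S_n\le z$ eventually.

The lower bound is symmetric, so $S_n\to\mu+\xi(0)$. Together with (8), this proves (a).

**Part (b).** By (9), $(p_n)$ is bounded. Any limit $p$ is nondecreasing with $p(1)-p(-1)=\kappa>0$, and so is strictly increasing.

The function $Q_n-\mu X_n$ tends to $0$ locally uniformly and is bounded by $C|t|$. For $|t|\ge K$,
$$G_n(t)\ge c\,|t|\min_\pm|g_n(\pm K/2)|,$$
and $|p(\pm K/2)|\to\infty$ as $K\to\infty$. Hence $|Q_n-\mu X_n|\le o(1)(1+G_n)$ uniformly. Lemma 5, applied to $(X_n,Y_n-\mu X_n)$, gives $S_n-\mu\to S(p,\Xi)$. The properties of the limit are proved below.

**Part (c).** By (9), $p_n\to0$, and then $\mu_n\to0$ by (7). For every $K$,
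$$\kappa_n(Kb)=\sqrt K\{g_{n,b}(K)-g_{n,b}(-K)\}\to0,$$
so $r_n/b\to\infty$.

Take $d=r_n$. Then $|g_n|\le1$ and $G_n\le C$ on $[-1,1]$. Apply Lemma 6(ii) with $L=(d/b)^{1/4}$. We have $L\to\infty$, $Lb\le d$, and $a_nLb^{m+1}\le CL\sqrt{b/d}\to0$. Therefore
$$|Q_n|\le o(1)(1+G_n)\quad\text{uniformly on }J_n.\tag{10}$$

By (5) and (10), there is $A_n=O_P(1)$ such that $Y_n(u)\ge-A_n(1+|u|)$ for $u\le0$ and $Y_n(1)\le A_n$. With probability tending to one, $X_n'\ge c$. For $z=2A_n/c$ we then have
$$(Y_n-zX_n)(1)\le-A_n\le\inf_{u\le0}(Y_n-zX_n)(u).$$
By (1), $S_n\le2A_n/c$. The lower bound is symmetric. Thus $S_n=O_P(1)$, and $\mathcal E_n=\sqrt{b/r_n}\,S_n-\mu_n\to0$ in probability.

If $r_n\to0$, then $\kappa_n(r_n)=1$ eventually, so $g(1)-g(-1)=1$. Lemma 5, with (6) and (10), gives $S_n\to S(g,W)$.

**Nondegeneracy in (b) and (c).** Let $V=\int_0^\cdot g+\zeta$, where $(g,\zeta)$ is $(p,\Xi)$ or $(g,W)$, and let $S=S(g,\zeta)$. For $z\in(g(-\infty),g(+\infty))$, the variable $\inf_{u\le0}\{V(u)-zu\}$ is finite.

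In (c), this infimum is independent of $W(1)$. In (b), it is determined by $W$ on $(-\infty,1]$, given which $\Xi(3)$ is a nondegenerate normal variable. So with positive probability it exceeds $V(v)-zv$, where $v=1$ or $v=3$ respectively. By (1), $\mathbb P(S\le z)>0$. Symmetrically, $\mathbb P(S\ge z)>0$. Since $z$ ranges over an open interval, $S$ is not constant.

**Non-normality in (b).** By (1), for every $v>0$,
$$S\le p(v)+\sup_{u\le0}\frac{\Xi(v)-\Xi(u)}{v-u}.$$
The centered Gaussian process under the supremum is almost surely bounded, and its variances are at most $\|k\|_{L^1}^2/v$. The Borell–TIS inequality gives
$$\limsup_{z\to\infty}z^{-2}\log\mathbb P(S>z)\le-\frac{v}{2\|k\|_{L^1}^2}.$$
Since $v$ is arbitrary, $S$ has a lighter tail than every nondegenerate normal law.

**The equivalence.** Sufficiency is (a). If $\kappa_n(b)\not\to\infty$, then (b) or (c) applies along a subsequence, and the limit there is not $\mathcal N(0,\nu^2)$.

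**Part (d).** Put $\mathbb G_n=\sqrt n(\hat\Lambda-\Lambda)$. As before, we may assume that, almost surely, $\mathbb G_n\to\mathbb G$ uniformly and $\|\hat\omega-\omega\|_\infty=O(n^{-1/2})$. Write
$$U(t)=D(t)+e(t)+n^{-1/2}\int_x^t\hat\omega\,d\mathbb G_n,\qquad e(t)=\int_x^t(\hat\omega-\omega)(\lambda-\theta).$$

Lemma 6(ii) with $L=b^{-1/4}$ gives $\sqrt n\,|k_b*D-D|\le o(1)(1+\sqrt nD)$, because $D$ vanishes near $x$.

We have $|e|\le O(n^{-1/2})D$, and $e$ has Lipschitz constant $O(n^{-1/2})$. Hence $\sqrt n\,|k_b*e|\le O(1)(D+b)\le o(1)(1+\sqrt nD)$.

Since $\hat\omega$ is monotone and bounded, integration by parts shows that the maps $F\mapsto\int_x^\cdot\hat\omega\,dF$ are uniformly bounded for the supremum norm. For smooth $F$ they converge to $\int_x^\cdot\omega\,dF$. Approximating $\mathbb G$ by smooth functions gives $\int_x^\cdot\hat\omega\,d\mathbb G_n\to\int_x^\cdot\omega\,d\mathbb G$ uniformly. The limit is continuous, so this persists after convolution with $k_b$.

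Parametrize $I$ by $s=\int_x^t\omega$. These estimates verify (2) for the diagram
$$\big(X(t)-X(x),\ \sqrt n\{(k_b*U)(t)-(k_b*U)(x)\}\big),$$
with $w_n=1$, $g_n(s)=\sqrt n\{\lambda(t)-\theta\}$, and $\zeta(s)=\int_x^t\omega\,d\mathbb G$ extended by constants. The limit $g$ is $0$ on the image of $I_0$ and infinite outside it. Lemma 5 proves (d). ∎

## 6. Proof of Theorem 2

**Part (i).** Let $V(t)=at^2/2+\Xi(t)$, and let $t_z$ be the smallest minimizer of $V(t)-zt$. Completing the square and using stationarity gives $t_z\overset d=t_0+z/a$. By (1),
$$\{S>z\}\subset\{t_z<0\}\subset\{S\ge z\}.$$
As in [2, Corollary 1], it follows that
$$S\overset d=-at_0\overset d=z-at_z=\xi(t_z)\qquad\text{for every }z.\tag{11}$$

We compute this law by a Kac–Rice type count. Let $\mathcal T$ be the closed set of points at which the tangent to $V$ lies below $V$ everywhere. Explicitly,
$$t\in\mathcal T\iff\frac{as^2}2+\int_0^s\{\xi(t+y)-\xi(t)\}\,dy\ge0\quad\text{for all }s\in\mathbb R .$$
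Thus $(\xi(t),\xi'(t),1_{\mathcal T}(t))$ is stationary. Also $V''=a+\xi'\ge0$ on $\mathcal T$.

The set $\{t\in\mathcal T:V'(t)=z\}$ is exactly the set of minimizers of $V(t)-zt$. It is a singleton for all but countably many $z$, because the convex hulls of these sets have disjoint interiors. For bounded measurable $F\ge0$, the area formula for the $C^1$ map $V'$ therefore gives
$$\int_0^1F(\xi(t_z))\,dz=\int_{\mathbb R}F(\xi(t))\,1_{[0,1]}(at+\xi(t))\,(a+\xi'(t))_+\,1_{\mathcal T}(t)\,dt .$$
Take expectations. On the left use (11). On the right use stationarity and $\int1_{[0,1]}(at+y)\,dt=1/a$. This yields
$$\mathbb EF(S)=a^{-1}\,\mathbb E\big[F(\xi(0))\,(a+\xi'(0))_+\,1_{\mathcal T}(0)\big].$$

Let $\rho$ be the covariance function of $\xi$. It is even and continuously differentiable, so $\rho'(0)=0$. Write $\xi(t)=\rho(t)\xi(0)+\eta(t)$, where the Gaussian process $\eta$ is independent of $\xi(0)$. Then $S$ has density $\varphi\psi_a$, with
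$$\psi_a(y)=\frac1a\,\mathbb E\Big[(a+\eta'(0))_+\,1\Big\{\frac{as^2}2+\int_0^s\eta+y\int_0^s(\rho-1)\ge0\ \text{ for all }s\Big\}\Big].$$

*Log-concavity.* First impose the constraint at only finitely many rational $s$. The random variables involved are linear functions of a finite-dimensional standard normal vector. The integrand is the positive part of an affine function times the indicator of a polyhedron, so it is jointly log-concave in that vector and $y$. Multiplication by the normal density preserves this property. By Prékopa's theorem [14], marginals of log-concave functions are log-concave, so the expectation is log-concave in $y$. Now let the finite set increase to $\mathbb Q$. Dominated convergence and continuity in $s$ show that $\psi_a$ is log-concave.

*Evenness.* The map $\eta\mapsto-\eta(-\,\cdot)$ preserves the law of $\eta$ and fixes $\eta'(0)$. It sends $\int_0^s\eta$ to $\int_0^{-s}\eta$. Since $\int_0^s(\rho-1)$ is odd in $s$, we obtain $\psi_a(y)=\psi_a(-y)$.

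An even log-concave function is nonincreasing in $|y|$. So the $\varphi$-weighted average of $\psi_a$ over $[-z,z]$ is at least its average over $\mathbb R$, which is $1$. This is the stated inequality. Equality forces $\psi_a=1$ almost everywhere.

**Part (ii).** Since $\int_0^ug\ge0$, relation (1) gives $S(g,\Xi)\le\sup_{u<0}\Xi(u)/u$. We bound this supremum by the classical Hardy–Littlewood argument.

The maximal ergodic theorem states that a stationary integrable sequence $(V_j)$ satisfies $\mathbb E[V_01_A]\ge0$, where $A=\{\sup_j(V_0+\dots+V_j)>0\}$. Apply it to $V_j=\xi(-jh)-z^*_\alpha$, and put $\pi=\mathbb P(A)$. Then
$$z^*_\alpha\,\pi\le\mathbb E[\xi(0)1_A]\le\varphi(z_\pi).$$
The function $\varphi(z_\pi)/\pi=\mathbb E[\xi(0)\mid\xi(0)>z_\pi]$ is strictly decreasing in $\pi$. Hence $\pi\le\alpha/2$.

Let $h\to0$. Convergence of Riemann sums and Fatou's lemma give $\mathbb P(\sup_{u<0}\Xi(u)/u>z^*_\alpha)\le\alpha/2$. The lower tail is handled symmetrically, so $\mathbb P(|S|>z^*_\alpha)\le\alpha$. Applying this with $\alpha'\downarrow\alpha$ gives $\mathbb P(|S|\ge z^*_\alpha)\le\alpha$. ∎

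## 7. Remaining proofs

### Proof of Theorem 3

It suffices to consider an arbitrary sequence of laws in $\mathcal P$. Pass to a subsequence on which $\sigma$ and $\mu_n$ converge, $\kappa_n(b)$ converges in $[0,\infty]$, and $p_n$ converges if it is bounded. Then one of the cases (a)–(c) of Theorem 1 applies.

The key observation concerns case (b). The limit $p$ has degree at most $m$, and at most $m-1$ if $nb^{2m+1}\to0$. A strictly increasing polynomial of degree at most two that vanishes at $0$ must be $p(t)=at$ with $a>0$.

(i) By (8), $\sqrt{nb}(\tilde\lambda-\theta)/\sigma$ tends in law to $\mathcal N(\mu,\nu^2)$. In case (a), the corresponding error of $\hat\lambda$ has the same limit. In case (c), it tends to $0$.

In case (b), $p(t)=at$, and $\mu=0$ by (7). The limit for $\hat\lambda$ is $S(at,\Xi)=\nu S(at/\nu,\Xi/\nu)$. Theorem 2(i) gives the inequality, and it is strict because this limit is not normal.

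(ii) Here $\mu=0$. Theorem 1 gives $\hat\lambda-\theta\to0$ in probability, so by (3), $\sqrt{nb}\,\hat s/(\sigma\nu)\to1$ in probability. Hence $(\hat\lambda-\theta)/\hat s$ converges in law to $\mathcal N(0,1)$, to $S(p/\nu,\Xi/\nu)$, or to $0$.

Each limit gives probability at least $1-\alpha$ to $(-z,z)$. For the middle one, use Theorem 2(i) when $m\le3$ and $z=z_{\alpha/2}$, and Theorem 2(ii) when $z=z^*_\alpha$. The portmanteau theorem finishes the proof. ∎

### Proof of Proposition 4

Let $\bar X=k_b*\int_0^\cdot\omega$ and $\bar Y=k_b*\int_0^\cdot\lambda\omega$. By (3) and (4),
$$e_n:=\sup_{[0,\hat\tau]}\big(|X-\bar X|+|Y-\bar Y|\big)=O_P(n^{-1/2}).$$

(i) Let $s(u,v)$ be the chord slope of the diagram $(X,Y)$. The GCM slope at $X(x)$ equals both $\sup_{u<x}\inf_{v\ge x}s(u,v)$ and $\inf_{v>x}\sup_{u\le x}s(u,v)$.

Put $\ell=\lambda(\tau_1-b)$. Since $k\ge0$, we have $\bar Y'\ge\ell\bar X'$ to the right of $\tau_1$, and $\bar Y'\le\ell\bar X'$ to the left of $\tau_1-2b$. With probability tending to one, $X(\tau_1-2b)-X(x)\ge c$. Then, for $u<x$ and $v>\tau_1$,
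$$s(u,v)\ge\min\{s(u,\tau_1),\ell\}-Ce_n,\qquad \ell\ge s(u,\tau_1-2b)-Ce_n .$$
By the first formula for the slope, moving the right endpoint from $\hat\tau$ to $\tau_1$ changes the slope by at most $Ce_n$. The mirror argument, with $\ell=\lambda(\tau_0+b)$ and the second formula, moves the left endpoint from $0$ to $\tau_0$.

(ii) Up to an additive constant, $Y-zX$ is within $o_P(1)+C|z-\theta|$ of $D$, uniformly on $[0,\hat\tau]$ and for bounded $z$. We have $D(x)=0$, while $D\ge\min\{D(\tau_0),D(\tau_1)\}>0$ outside $I$.

So there is $\eta>0$ such that, with probability tending to one, $Y-zX$ has the same minimizers over $I$ as over $[0,\hat\tau]$ for all $|z-\theta|\le\eta$. When also $|\hat\lambda-\theta|<\eta$, relation (1) gives $\hat\lambda^\circ=\hat\lambda$. ∎

### A sufficient condition for (C3)

Assume (C1), $|\beta|+\mathbb E|Z|^2\le C$, and
$$\inf_{|v|=1,\ a\in\mathbb R}\ \mathbb E\big[(v'Z-a)^21_{\{T\ge\tau_1,\,|Z|\le C\}}\big]\ge c .$$
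Then the partial likelihood estimator satisfies (C3), as follows.

The log partial likelihood divided by $n$ is concave. Its gradient at $\beta$ is a martingale integral with second moment at most $\mathbb E[|Z|^2\Delta]/n$. Its negative Hessian is the $dN$-integral of the weighted covariance of $Z$ over the risk set. For $\varepsilon>0$ small, on the ball of radius $\varepsilon$ about $\beta$, the quadratic form of this matrix in a unit direction $v$ is at least
$$c\,N(\tau_1)\,\frac{\inf_a\sum_i(v'Z_i-a)^21_{\{T_i\ge\tau_1,\,|Z_i|\le C\}}}{\sum_ie^{\beta'Z_i+\varepsilon|Z_i|}}.$$
By the law of large numbers, this is bounded away from zero in probability, uniformly in $v$. Concavity then gives $\hat\beta-\beta=O_P(n^{-1/2})$.
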